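\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Cs}{C_{\mathrm{Strat}}}
\newcommand{\ub}{\bar u}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Stochastic thin films with compactly supported data]{Stochastic thin-film equations under weak slippage with compactly supported initial data: existence, finite speed of propagation, and infinite energy dissipation}
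\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stochastic thin-film equation; Stratonovich noise; compactly supported initial data; finite speed of propagation; energy dissipation}
\subjclass[2020]{60H15, 76A20, 35K65, 35R35}

\begin{abstract}
We study the stochastic thin-film equation with mobility exponent $n\in(2,3)$, Stratonovich noise, and an additional porous-medium term with coefficient $S\ge0$. For compactly supported data, energy estimates and finite speed of propagation were known only for $S$ above a positive threshold. For every $S\ge0$, we construct H\"older continuous martingale solutions which have finite speed of propagation, whose energy has bounded moments at all times, and whose dissipation is finite after multiplication by an arbitrarily small power of the film height. This weight cannot be removed. If $S$ lies below an explicit positive constant, in particular for pure Stratonovich noise, every expansion of the support dissipates an infinite amount of energy, and solutions with finite dissipation do not exist.
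\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with nonnegative solutions to
\begin{equation}\label{stfe}
\dd u+(u^nu_{xxx})_x\dd t-(\Cs+S)(u^{n-2}u_x)_x\dd t=\sum_{k\in\Z}\lambda_k(g_ku^{n/2})_x\dd\beta_k
\end{equation}
on $\cO=\R/L\Z$, for $n\in(2,3)$ and initial data which may vanish on intervals. For $S=0$, this is the It\^o form of the thin-film equation with Stratonovich noise. Gr\"un and Klein \cite[Theorem~4.1]{GK2}, building on \cite{GK1}, construct martingale solutions for which
\begin{equation}\label{GKest}
\sup_{t\le T}\int u_x^2+\int_0^T\!\!\int\Big(\big|(u^{\frac{n+2}6})_x\big|^6+\big|(u^{\frac{n+2}2})_{xxx}\big|^2+\big|(u^{\frac n4})_x\big|^4\Big)
\end{equation}
has finite moments of all orders, under the hypothesis
\begin{equation}\label{GKcond}
S>\Cs\,\frac{3}{2^{n-4}}\,\frac{n-2}{3-n}.
\end{equation}
Our aim is to find out what remains true without \eqref{GKcond}.

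We first recall the related literature. Equations of this type were derived in \cite{DMS,GMR}, and their analysis began with \cite{FG}. For $n=2$ the noise is linear, and the energy estimate closes with $S=0$, see \cite{GG}. For nonlinear noise and $S=0$, solutions with finite energy were obtained in \cite{DGGG} for $n\in[\frac83,4)$ and in \cite{Sau} for $n\in(2,3)$, in both cases for data which are positive almost everywhere. For data without full support, \cite{DGGS,Sau} provide very weak solutions, without an energy estimate or space-time continuity. Finite speed of propagation was shown in \cite{GK3} for sufficiently large $S$; see \cite[Section~2.7]{GOS} for a recent account and \cite{GSU} for second-order equations. Whether $\alpha$-entropy estimates suffice to bound the speed of propagation is asked in \cite{DGGS}. For $n\ge2$, this is described in \cite{GK2,Utl} as unknown even without noise.

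Our results involve the constants
\begin{equation}\label{thresholds}
S_*:=\Cs\frac{(n-2)^2}{n(4-n)},\qquad S^*:=\Cs\,\frac94\,\frac{(n-2)^2}{(3-n)(2n-3)}.
\end{equation}
\begin{enumerate}
\item For \emph{every} $S\ge0$ there is a solution with the same weak formulation and H\"older regularity as in \cite{GK2}. All moments of its energy are bounded uniformly on $[0,T]$, and \eqref{GKest} is controlled after inserting a weight $u^\theta$ with $\theta>0$ arbitrarily small (Theorem~\ref{thm:ex}).
\item For $S>S^*$ no weight is needed. This is condition (A3)* of \cite{GK2}, under which the estimate was derived there while existence remained open.
\item For \emph{every} $S\ge0$ these solutions have finite speed of propagation. The only estimates used are those for the mass and one $\alpha$-entropy (Theorem~\ref{thm:fsop}).
\item For $0\le S<S_*$ the conclusion of \cite[Theorem~4.1]{GK2} is \emph{false}, for every $T>0$ and all nonzero data without full support. The support cannot expand while the dissipation is finite, yet it expands with positive probability (Theorem~\ref{thm:non}).
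\end{enumerate}
Thus a lower bound on $S$ is needed for the unweighted dissipation estimate, but not for existence or finite speed of propagation. The least constant beyond which that estimate holds lies in $[S_*,S^*]$, so it is of exact order $\Cs(n-2)^2$ as $n\downarrow2$. Item (4) resembles the no-slip paradox \cite{HS}, which is here produced under weak slippage by arbitrarily weak noise. We leave two questions open: whether \eqref{GKest} can be finite for $S_*\le S\le S^*$, and whether for $S\le S^*$ the supremum in time can be taken inside the expectation in the unweighted energy bound.

Let us describe the methods and their origins. The noise produces energy at a rate proportional to $\int u^{n-4}u_x^4$. Sauerbrey \cite{Sau} observed that this term is dissipated by $-\int\log u$, which is infinite for our data. We use instead weighted energies like $\int u^\theta u_x^2$, a type of functional introduced for the deterministic equation by Laugesen \cite{Lau}, see also \cite{CT}. Their production is dissipated by the $\alpha$-entropy $-\int u^\theta$ of \cite{BBD}, which the mass controls. To reach the unweighted energy at a given time, we let the weight act only below a height that shrinks to zero as this time is approached. Our approximation lifts the local solutions of Agresti and Sauerbrey \cite{AS} whenever they become too small, in the spirit of the obstacle problem used in \cite{Gru}.

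For finite speed of propagation, we localize the interpolation between mass and entropy dissipation from \cite{DPG,DGGS}. Iterations for the local mass, based on energy estimates when $n\ge2$, occur in \cite{HuS,DNF}, and the probabilistic iteration follows \cite{FGfsop}. For nonexistence, we compare a primitive of $u$ with a barrier whose width is driven by a Bessel-type process. This is related to the work of Gassiat and Gess \cite{GaG}, who bound second derivatives for stochastic Hamilton--Jacobi equations by means of such processes.

The paper is organized as follows. Section~\ref{sec:prel} contains the assumptions. Sections~\ref{sec:ex}, \ref{sec:fsop}, and \ref{sec:non} treat existence, finite speed of propagation, and infinite dissipation, and each begins with its main theorem. Auxiliary results and the justification of It\^o's formula are given in two appendices.

\medskip
\noindent\textbf{Notation:} We write $\cO_T=\cO\times[0,T]$ and identify functions on $\cO$ with periodic functions on $\R$. Spatial integrals are over $\cO$ unless stated otherwise. Expressions such as $u^{n-4}u_x^4$ or $u^nu_{xxx}$ are set to zero on $\{u=0\}$. The constants $c,C>0$ may change from line to line. We fix a smooth $\vartheta\colon\R\to[0,1]$ which vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$, and put $\vartheta_\eta=\vartheta(\cdot/\eta)$.

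\section{Preliminaries}\label{sec:prel}

Throughout, $T>0$ is fixed and the following assumptions are in force.
\begin{itemize}
\item[(A1)] $n\in(2,3)$. We put $m:=n-2$.
\item[(A2)] The $\beta_k$ are independent Brownian motions on a stochastic basis with complete, right-continuous filtration. We have $g_0=L^{-1/2}$, $g_k=\sqrt{2/L}\sin(2\pi kx/L)$ for $k>0$, and $g_k=\sqrt{2/L}\cos(2\pi kx/L)$ for $k<0$. Moreover, $\lambda_k=\lambda_{-k}\ge0$ and $\sum_kk^4\lambda_k^2<\infty$.
\item[(A3)] $S\ge0$. We put $A:=\Cs+S$.
\item[(A4)] $\Lambda^0$ is a probability measure on the nonnegative functions in $H^1(\cO)$, and the $H^1$-norm has finite moments of all orders under $\Lambda^0$.
\end{itemize}
With $\sigma_k:=\lambda_kg_k$, the sums $\Sigma_i:=\sum_k(\partial_x^i\sigma_k)^2$, $i=0,1,2$, are constant, and
\begin{equation}\label{noise}
\sum_k\sigma_k\sigma_k'=\sum_k\sigma_k'\sigma_k''=0,\qquad\sum_k\sigma_k\sigma_k''=-\Sigma_1,\qquad\Cs:=\frac{n^2}8\Sigma_0.
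\end{equation}
We fix $0<\theta_0\le\frac12\min\{m,1-m\}$, depending only on $n$ and as small as required in the proof of Proposition~\ref{prop:unif}, and set $\nu:=n+3+\theta_0$. For $\theta\in[0,\theta_0]$ let
\begin{gather*}
J[u]:=u^nu_{xxx},\qquad P_\theta[u]:=\int u^{n-4+\theta}u_x^4,\qquad D_\theta[u]:=\int\big(u^{n+\theta}u_{xxx}^2+u^{n-4+\theta}u_x^6\big),\\
\cN_\theta[u]:=\sup_{t\le T}\int u^\theta u_x^2+\int_0^T\Big(D_\theta[u]+P_\theta[u]+\int\big|(u^{\frac{n+2+\theta}2})_{xxx}\big|^2\Big)\dd t.
\end{gather*}
Up to a constant, $\cN_0$ dominates \eqref{GKest}.

\begin{definition}\label{def:sol}
A \emph{weak martingale solution} to \eqref{stfe} consists of a stochastic basis and Brownian motions as in (A2), together with a nonnegative adapted process $u$, such that
\begin{itemize}
\item[i)] $u\in C(\cO_T)\cap L^2(0,T;H^1(\cO))$ almost surely,
\item[ii)] $u(t)\in H^3_{loc}(\{u(t)>0\})$ for almost all $(\omega,t)$, and $J[u]\in L^2(\cO_T)$ almost surely,
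\item[iii)] for every $\phi\in H^1(\cO)$, almost surely for all $t\in[0,T]$,
\begin{equation}\label{weak}
\int(u(t)-u(0))\phi=\int_0^t\!\!\int(J[u]-Au^mu_x)\phi_x-\sum_k\int_0^t\!\!\int\sigma_ku^{n/2}\phi_x\dd x\dd\beta_k.
\end{equation}
\end{itemize}
It is called \emph{entropy-dissipating} if $\int_0^TP_{\theta_0}[u]\dd t<\infty$ almost surely.
\end{definition}

Every weak martingale solution conserves the mass $M=\int u$.

\section{Existence for all $S\ge0$}\label{sec:ex}

\begin{theorem}\label{thm:ex}
Let (A1)--(A4) hold. There is an entropy-dissipating weak martingale solution $u$ to \eqref{stfe} with initial law $\Lambda^0$ such that, for every $q\ge1$:
\begin{enumerate}
\item $u\in L^q(\Omega;C^{\gamma,\gamma/4}(\cO_T))$ for all $\gamma\in(0,\frac12)$, and
\begin{equation}\label{energy}
\sup_{t\in[0,T]}\E\Big[\Big(\int u_x^2(t)\Big)^q\Big]\le C;
\end{equation}
\item with $C$ independent of $\theta\in(0,\theta_0]$,
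\begin{equation}\label{weighted}
\E\big[\cN_\theta[u]^q\big]\le C\theta^{-q};
\end{equation}
\item if $S>S^*$, then
\begin{equation}\label{unweighted}
\E\big[\cN_0[u]^q\big]\le C.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The choice $\theta=1/|\log\eta|$ gives $\E\iint_{\{u>\eta\}}u^nu_{xxx}^2\le C|\log\eta|$ for small $\eta$. So the dissipation diverges at most logarithmically at the contact line. By Theorem~\ref{thm:non}, it does diverge if $S<S_*$.
\end{remark}

\subsection{Approximate solutions}
Let $u_0$ be $\cF_0$-measurable with law $\Lambda^0$, and let $\e\in(0,\frac12)$. Starting from $\max\{u_0,2\e\}$, we follow the local solution of Proposition~\ref{prop:AS} until its minimum equals $\e$. At that stopping time we replace the state $u$ by $\max\{u,2\e\}$, which we call a \emph{lift}, and restart. This defines a right-continuous adapted process $u^\e\ge\e$ up to a stopping time $\tau^*$ at which either a local solution ceases to exist or the lifts accumulate. Its mass $M(t)$ is nondecreasing and changes only at lifts, each time by at most $L\e$.

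Choose stopping times $\rho_l\uparrow\tau^*$ with $\rho_l<\tau^*$ and at most $l$ lifts in $[0,\rho_l]$. Until $\tau^*=\infty$ has been shown, estimates are derived on $[0,\rho_l\wedge T]$, with constants independent of $l$, and extended by monotone convergence. We say that a family of random variables has \emph{bounded moments} if it is bounded in every $L^q(\Omega)$, $q<\infty$, uniformly in $\e$.

\subsection{Energy-entropy estimates}
In this subsection we write $u=u^\e$ and
\[
\Gamma:=u_x^2+u|u_{xx}|.
\]
Let $G$ be smooth on $(0,\infty)$, and let $\chi(r)=r^nG''(r)$ and $\Psi'(r)=r^{n/2}G''(r)$. Between lifts, It\^o's formula (Appendix~\ref{app:ito}), \eqref{noise}, and integration by parts give
\begin{equation}\label{itoG}
\dd\int G(u)=\int\Big(-\chi u_{xx}^2+\frac{\chi''}3u_x^4-S\frac{\chi}{u^2}u_x^2+\frac{\Sigma_1}2\chi\Big)\dd t+\sum_k\int\sigma_k'\Psi(u)\dd\beta_k.
\end{equation}

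\begin{lemma}\label{lem:entropy}
The following have bounded moments, uniformly in $\theta\in(0,\theta_0]$:
\[
M(T),\qquad\frac{M(T)-M(0)}{\sqrt\e},\qquad\theta\int_0^T\!\!\int u^{n-4+\theta}\Gamma^2,\qquad Z:=\int_0^T\!\!\int(1+u^n).
\]
\end{lemma}

\begin{proof}
Take $G(r)=-r^\theta/(\theta(1-\theta))$. Then $\chi=r^{m+\theta}$, $\chi''\le-\frac12m(1-m)r^{m+\theta-2}$, and we may choose $\Psi=r^{m/2+\theta}/(m/2+\theta)$. Since $G'\le-(2\e)^{-1/2}$ on $(0,2\e]$, a lift lowers $\int G(u)$ by at least $(2\e)^{-1/2}$ times the added mass. By \eqref{itoG} and Jensen's inequality,
\[
\frac{M(t)-M(0)}{\sqrt{2\e}}+c\int_0^t\!\!\int u^{n-4+\theta}\Gamma^2\le\frac C\theta M(t)^\theta+CM(t)^{m+\theta}+N_t,
\]
where $N$ is a continuous local martingale with $\langle N\rangle_t\le CM(t)^{m+2\theta}$. For $\theta=\theta_0$, the Burkholder--Davis--Gundy inequality shows that the finite number $X=\|M(\rho_l\wedge T)\|_{L^q(\Omega)}$ satisfies $X\le C(1+X^{m+\theta_0})$. As $m+\theta_0<1$, the mass has bounded moments. The same inequality then gives the second and third bound. The bound on $Z$ follows from Lemma~\ref{lem:sup}.
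\end{proof}

\begin{lemma}\label{lem:energy}
There is $c_0=c_0(n)>0$ with the following property. Let $w\colon(0,\infty)\to(0,1]$ be smooth with $|rw'|+|r^2w''|\le c_0w$, and put $\cD_w:=\int w(u)(u^nu_{xxx}^2+u^{n-4}\Gamma^3)$. Then lifts do not increase $\int w(u)u_x^2$, and between lifts
\begin{equation}\label{itoE}
\frac12\dd\int wu_x^2\le\Big(-c\,\cD_w+C\int wu^{n-4}\Gamma^2+C\int u^n\Big)\dd t+\dd N,\qquad\dd\langle N\rangle\le C\cD_w\dd t,
\end{equation}
with a continuous local martingale $N$ and constants independent of $w$ and $\e$.
\end{lemma}

\begin{proof}
A lift replaces $wu_x^2$ by $\one_{\{u>2\e\}}wu_x^2$. The first variation of $\frac12\int wu_x^2$ is $\Pi=-wu_{xx}-\frac12w'u_x^2$. With $f_k=(\sigma_ku^{n/2})_x$, the drift in It\^o's formula equals
\begin{equation}\label{drift}
\int u^nu_{xxx}\Pi_x+A\int(u^mu_x)_x\Pi+\frac12\sum_k\int\Big(w(f_k)_x^2+2w'u_xf_k(f_k)_x+\frac12w''u_x^2f_k^2\Big),
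\end{equation}
and $\dd N=-\sum_k\int\sigma_ku^{n/2}\Pi_x\dd\beta_k$. We have
\[
|\Pi_x+wu_{xxx}|=\big|2w'u_xu_{xx}+\tfrac12w''u_x^3\big|\le2c_0wu^{-2}\Gamma^{3/2}.
\]
Since $w\le1$, this gives the bound on $\langle N\rangle$. By Lemma~\ref{lem:bernis}, $\int wu^{n-4}\Gamma^3\le C(n)\int wu^nu_{xxx}^2$. Hence the first term in \eqref{drift} is at most $-c\,\cD_w$ if $c_0$ is small. For the other terms we use $|\Pi|\le Cwu^{-1}\Gamma$, $|(u^mu_x)_x|\le u^{m-1}\Gamma$, and
\[
\sum_k\big((f_k)_x^2+u^{-2}u_x^2f_k^2\big)\le C(u^{n-4}\Gamma^2+u^{n-2}\Gamma+u^n)\le C(u^{n-4}\Gamma^2+u^n).\qedhere
\]
\end{proof}

For a continuous local martingale starting at zero, $\PP(\sup_t(N_t-a\langle N\rangle_t)\ge x)\le\exp(-2ax)$ for $a,x>0$. In the situation of \eqref{itoE} it follows that, uniformly in $w$,
\begin{equation}\label{expmart}
\sup_t\Big(N_t-\frac c2\int_0^t\cD_w\Big)\quad\text{has bounded moments.}
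\end{equation}

\begin{proposition}\label{prop:unif}
Almost surely $\tau^*=\infty$. The variable $\|u^\e\|_{L^\infty(\cO_T)}$ has bounded moments. The processes $u^\e$ satisfy \eqref{energy} and \eqref{weighted}, and for $S>S^*$ also \eqref{unweighted}, uniformly in $\e$.
\end{proposition}

\begin{proof}
For $h>0$, the weight $w(u)=(u/(h+u))^\theta$ satisfies $|uw'|+|u^2w''|\le C\theta w$. It is therefore admissible in Lemma~\ref{lem:energy} if $\theta_0$ is small.

\emph{Step 1: the weighted estimate.} Take $h=1$. Since $w\le u^\theta$, we infer from \eqref{itoE}, \eqref{expmart}, and Lemma~\ref{lem:entropy} that $\theta(\sup_t\int wu_x^2+\int_0^T\cD_w)$ has bounded moments, uniformly in $\theta$. As $w\ge\frac12$ on $\{u\ge1\}$, we have
\[
\|u\|_{L^\infty(\cO)}\le1+M/L+C\Big(\int wu_x^2\Big)^{1/2}.
\]
With $\theta=\theta_0$ this gives the $L^\infty$-bound. Now \eqref{weighted} follows from $u^\theta\le(1+u)w$, from Lemma~\ref{lem:entropy}, and from $|(u^{(n+2+\theta)/2})_{xxx}|^2\le Cu^\theta(u^nu_{xxx}^2+u^{n-4}\Gamma^3)$.

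Because $u\ge\e$, the $H^1$-norm is almost surely bounded on $[0,\tau^*\wedge T)$. By Proposition~\ref{prop:AS}, no local solution breaks down before $T$. Each lift adds at least the mass $\frac\e2\min\{L,\e^2/(4\|u_x\|_{L^2}^2)\}$, so the lifts do not accumulate before $T$ either. Since $T$ is arbitrary, $\tau^*=\infty$.

\emph{Step 2: the energy at a fixed time $t$.} Let $\theta=\theta_0$ and $\eta>0$. For $s\in[0,t]$ put
\begin{gather*}
h(s)=(t-s+\eta)^{\frac1{4-n}},\qquad r=\frac u{h(s)},\\
w=\Big(\frac r{1+r}\Big)^\theta,\qquad G=\frac1{1+r^\theta},\qquad\varpi=\frac{r^\theta}{(1+r^\theta)^2}.
\end{gather*}
Since $-h'/h=h^{n-4}/(4-n)$, the derivatives at fixed $u$ are
\[
\partial_sw=\frac\theta{4-n}h^{n-4}\frac w{1+r},\qquad\partial_sG=-\frac\theta{4-n}h^{n-4}\varpi.
\]
Moreover, $\chi=u^n\partial_u^2G=\theta u^m\tilde\varpi$ with $\tilde\varpi=\varpi\big(1+\theta\frac{r^\theta-1}{r^\theta+1}\big)$. As a function of $\theta\log r$, $\log\tilde\varpi$ has uniformly bounded first and second derivatives. Hence
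\[
\partial_u^2\chi=\theta u^{m-2}\tilde\varpi\,\big(m(m-1)+O(\theta)\big)\le-c\,u^{n-4}\varpi
\]
if $\theta_0$ is small. Also $\chi\le Cu^m$, and we may take $0\le\Psi\le Cu^{m/2}$. Lifts do not increase $\int G$. Thus \eqref{itoG}, supplemented by the term $\int\partial_sG$, yields
\begin{equation}\label{movingG}
\dd\int G\le-c\int Y\dd s+C\int u^m\dd s+\dd N',\qquad Y:=\varpi\,(u^{n-4}\Gamma^2+h^{n-4}),
\end{equation}
with $\langle N'\rangle_t\le CZ$. We claim that, for every $\kappa>0$,
\begin{equation}\label{pointwise}
wu^{n-4}\Gamma^2+h^{n-4}\frac w{1+r}\Gamma\le\kappa\,wu^{n-4}\Gamma^3+C_\kappa Y.
\end{equation}
If $r\le1$, then $w\le4\varpi$ and $h^{n-4}\Gamma\le h^{n-4}+u^{n-4}\Gamma^2$, which suffices. If $r\ge1$, then $\frac12\le w\le1$ and $\varpi\ge\frac14r^{-\theta}$. In this case Young's inequality gives
\[
r^{n-4}\Gamma^2+r^{-1}\Gamma\le\frac\kappa2r^{n-4}\Gamma^3+C_\kappa\big(r^{n-4}+r^{-\frac{n-1}2}\big),
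\]
and multiplication by $h^{n-4}$ proves \eqref{pointwise}, as $\theta\le\frac12$.

We supplement \eqref{itoE} by the term $\frac12\int u_x^2\partial_sw$, apply \eqref{pointwise} with $\kappa$ small, and add $K$ times \eqref{movingG} with $K$ large. With $c$ as in \eqref{itoE}, we obtain
\[
\frac12\int wu_x^2\,\Big|_{s=t}\le\frac12\int(u_0)_x^2+KL+CZ+\Big(N_t-\frac c2\int_0^t\cD_w\Big)+KN'_t.
\]
The right-hand side has bounded moments, uniformly in $t$ and $\eta$. At $s=t$ we have $w\uparrow1$ as $\eta\downarrow0$, and \eqref{energy} follows.

\emph{Step 3: the case $S>S^*$.} Here we follow the computation in \cite[Section~3.1]{GK2}. Take $w=1$, and put $P=P_0[u]$ and $Q=\int u^mu_{xx}^2$. From $\int u^{m-1}u_x^2u_{xx}=\frac{1-m}3P$ we get $Q\ge\frac{(1-m)^2}9P$. By \eqref{noise}, the last two terms of \eqref{drift} add up to
\[
\Cs\frac{m^2}4P-S\Big(Q+\frac{m(1-m)}3P\Big)+\frac{3n^2}4\Sigma_1\int u^mu_x^2+\frac{\Sigma_2}2\int u^n.
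\]
The sum of the first two terms here is at most $-\frac19(S-S^*)(3-n)(2n-3)P$. Since $\int u^mu_x^2\le\kappa P+C_\kappa\int u^n$, the drift is at most $-c(\cD_1+P)+C\int u^n$. We conclude as in Step~1.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:holder}
For $\gamma\in(0,\frac12)$ there are random variables $Y^\e$ with bounded moments such that, on $\cO_T$,
\[
|u^\e(x,t)-u^\e(y,s)|\le Y^\e\big(|x-y|^\gamma+|t-s|^{\gamma/4}+\e^{\gamma/4}\big).
\]
\end{lemma}

\begin{proof}
The bound on $(u^\e)^{1+\theta/2}$ in $L^\infty(0,T;H^1)$ gives a spatial H\"older bound with exponent $1/(2+\theta)$, which exceeds $\gamma$ for small $\theta$. Write $u^\e(t)=u^\e(0)+\partial_xF(t)+\mathcal R(t)$. Here $\mathcal R(t)$ is the sum of the jumps up to time $t$, and
\[
F(t)=\int_0^t\big(A(u^\e)^mu^\e_x-J[u^\e]\big)\dd s+\sum_k\int_0^t\sigma_k(u^\e)^{n/2}\dd\beta_k.
\]
By Proposition~\ref{prop:unif}, the $L^2(\cO_T)$-norm of the first integrand has bounded moments. Using Kolmogorov's criterion for the stochastic integral, we see that the norm of $F$ in $C^{(\gamma+3/2)/4}([0,T];L^2)$ has bounded moments. Finally, $\|\mathcal R(t)\|_{L^1}\le M(T)-M(0)$. Comparing $u^\e$ with its spatial mollification at scale $d$, we find
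\[
|u^\e(x,t)-u^\e(x,s)|\le Y^\e\big(d^\gamma+d^{-3/2}|t-s|^{(\gamma+3/2)/4}+d^{-1}\e^{1/2}\big).
\]
Choose $d=|t-s|^{1/4}+\e^{1/4}$.
\end{proof}

\begin{lemma}\label{lem:lsc}
Let strictly positive functions $u_i$ converge uniformly to $u\in C(\cO_T)$, and let $\sup_i\cN_\theta[u_i]<\infty$ for some $\theta\in[0,\theta_0]$. Then $u_{xxx}\in L^2_{loc}(\{u>0\})$, $\cN_\theta[u]\le\liminf_i\cN_\theta[u_i]$, and $J[u_i]\rightharpoonup J[u]$ in $L^2(\cO_T)$.
\end{lemma}

\begin{proof}
On the open set $\{u>\eta\}$, the functions $(u_i)_{xxx}$ are eventually bounded in $L^2$, so they converge weakly to $u_{xxx}$. Letting $\eta\to0$ gives lower semicontinuity of $\iint u^{n+\theta}u_{xxx}^2$. The other terms of $\cN_\theta$ are powers of norms of derivatives of powers of $u$, and are thus lower semicontinuous. For large $i$, the $L^2$-norm of $J[u_i]$ on $\{u\le\eta\}$ is at most $C\eta^{(n-\theta)/2}$. This proves the last claim.
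\end{proof}

By Lemma~\ref{lem:holder} and the $L^\infty$-bound, the laws of $u^\e$ are tight in the Skorokhod space $D([0,T];C(\cO))$, and all limit points are concentrated on continuous paths. By Skorokhod's theorem, along a sequence $\e\to0$ there are copies $(\tilde u^\e,(\tilde\beta_k^\e)_k)$ of $(u^\e,(\beta_k)_k)$ which converge almost surely to some $(\tilde u,(\tilde\beta_k)_k)$. As the limit is continuous, each component converges uniformly.

\subsection{Identification of the limit and proof of Theorem~\ref{thm:ex}}
The estimates of Theorem~\ref{thm:ex} for $\tilde u$ follow from Proposition~\ref{prop:unif}, Lemmas~\ref{lem:holder} and~\ref{lem:lsc}, and Fatou's lemma. They imply i) and ii) of Definition~\ref{def:sol} and the finiteness of $\int_0^TP_{\theta_0}[\tilde u]$. The law of $\tilde u(0)$ is $\Lambda^0$.

For every $s$, the increments of $(\tilde\beta_k^\e)_k$ after time $s$ are independent of the restriction of $(\tilde u^\e,(\tilde\beta^\e_k)_k)$ to $[0,s]$. This passes to the limit. Hence the $\tilde\beta_k$ are independent Brownian motions for the usual augmentation of the filtration generated by $(\tilde u,(\tilde\beta_k)_k)$.

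Let $\phi$ be smooth. For $u^\e$, the two sides of \eqref{weak} differ by at most $\|\phi\|_\infty(M(T)-M(0))$, which tends to zero in probability. The same holds for $\tilde u^\e$, because the stochastic integrals are limits in probability of Riemann sums. We pass to the limit term by term. The porous-medium term equals $\frac A{n-1}\iint(\tilde u^\e)^{n-1}\phi_{xx}$ and converges almost surely. By Lemma~\ref{lem:lsc}, for each $K$,
\[
\one_{\{\cN_{\theta_0}[\tilde u^\e]\le K\}}\int_0^t\!\!\int\big(J[\tilde u^\e]-J[\tilde u]\big)\phi_x\to0\quad\text{almost surely.}
\]
Since $\PP(\cN_{\theta_0}[\tilde u^\e]>K)\le C/K$, the flux term converges in probability. In each stochastic integral, both the integrand and the Brownian motion converge uniformly. This implies convergence of the integrals in probability in $L^2(0,T)$, see \cite[Lemma~2.1]{DGT}. The tails of the sum over $k$ are uniformly small because $\sum\lambda_k^2<\infty$. So \eqref{weak} holds for almost all $t$, for all $t$ by continuity, and for $\phi\in H^1$ by density.\qed

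\section{Finite speed of propagation}\label{sec:fsop}

\begin{theorem}\label{thm:fsop}
Let $S\ge0$ and let $u$ be any entropy-dissipating weak martingale solution. Let $\tau\le T$ be a stopping time, $x_0\in\cO$, and $0<r<R\le L/2$. Almost surely on the event
\[
\{\tau<T,\ u(\tau)=0\text{ on }B_R(x_0)\}
\]
there is $t_*>0$ such that $u=0$ on $B_r(x_0)\times[\tau,\tau+t_*]$.
\end{theorem}

In this section $\theta=\theta_0$. If $B$ is an interval or $B=\cO$, we write
\[
M_B=\int_Bu,\qquad P_B=\int_Bu^{n-4+\theta}u_x^4,\qquad H_B=\sup_Bu.
\]

\subsection{Local estimates}

\begin{lemma}\label{lem:local}
Let $u$ be entropy-dissipating. For smooth $\psi$ supported in $B$ and almost all $(\omega,t)$,
\begin{equation}\label{flux}
\Big|\int\psi\,(J[u]-Au^mu_x)\Big|\le C\|\psi\|_{C^2}\Big(P_B^{\frac34}M_B^{\frac14}H_B^{\frac\nu4-\theta}+M_BH_B^n+M_BH_B^m\Big).
\end{equation}
Let $\xi\colon\cO\to[0,1]$ be smooth and supported in $B$, with $|\xi^{(i)}|\le\Xi^i$ for $1\le i\le4$ and some $\Xi\ge1$. Then
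\begin{equation}\label{locent}
\int_0^t\!\!\int\xi^4u^{n-4+\theta}u_x^4\le C\int\xi^4u^\theta(t)+C\,\Xi^4\int_0^t\!\!\int_B(u^{n+\theta}+u^{m+\theta})+N_t,
\end{equation}
where $N$ is a continuous local martingale with $N_0=0$ and $\dd\langle N\rangle\le C\,\Xi^2M_B^{m+2\theta}\dd t$.
\end{lemma}

\begin{proof}
If $f$ is smooth and vanishes near zero, integration by parts gives
\begin{equation}\label{ibp}
\int\psi f(u)u_{xxx}=\int\Big(\psi''f(u)u_x+\frac32\psi'f'(u)u_x^2+\frac12\psi f''(u)u_x^3\Big).
\end{equation}
By H\"older's inequality,
\[
\int_Bu^{n-2}|u_x|^3\le P_B^{3/4}\Big(\int_Bu^{n+4-3\theta}\Big)^{1/4}\le P_B^{3/4}M_B^{1/4}H_B^{\nu/4-\theta}<\infty.
\]
Replacing $f$ by $\vartheta_\eta f$ and using dominated convergence, we extend \eqref{ibp} to functions $f$ which are multiples of $r^n$ near zero. Now \eqref{flux} follows from $u^n|u_x|+u^{n-1}u_x^2\le C(u^{n-2}|u_x|^3+u^{n+1})$ and $\int\psi u^mu_x=-\frac1{n-1}\int\psi'u^{n-1}$.

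For \eqref{locent}, let $\zeta=\xi^4$ and define $G$ by $G''(r)=\vartheta_\eta(r)r^{\theta-2}$, $G'(\infty)=0$, and $G(0)=0$. Then $G\le0$ and $|G^{(i)}(r)|\le Cr^{\theta-i}$ for $r>0$ and $0\le i\le4$, uniformly in $\eta$. Put $\chi=r^nG''$. The drift of $\int\zeta G(u)$ is
\[
\int\zeta\chi u_xu_{xxx}+\int\zeta'u^nG'u_{xxx}-S\int\zeta u^mG''u_x^2+A\int\zeta''\!\int_0^ur^mG'\dd r+\frac{\Sigma_1}2\int\zeta\chi.
\]
The third term is nonpositive, and the last two are bounded by $C\Xi^2\int_Bu^{m+\theta}$. To the second we apply \eqref{ibp}. The first equals
\[
\int\Big(-\zeta\chi u_{xx}^2+\frac13\zeta\chi''u_x^4+\frac56\zeta'\chi'u_x^3+\frac12\zeta''\chi u_x^2\Big).
\]
In these two expansions, every integrand containing a derivative of $\zeta$ is bounded, for some $i\in\{1,2,3\}$ and any $\kappa>0$, by
\[
C\,\Xi^i\xi^{4-i}u^{n+\theta-4+i}|u_x|^{4-i}\le\kappa\,\xi^4u^{n-4+\theta}u_x^4+C_\kappa\Xi^4u^{n+\theta}.
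\]
As $\eta\to0$, dominated convergence gives $\iint\zeta\chi''u_x^4\to-(m+\theta)(1-m-\theta)\iint\zeta u^{n-4+\theta}u_x^4$. The coefficient of $\mathrm d\beta_k$ is
\[
\int\zeta\sigma_k'u^{n/2}G'(u)-\frac n2\int(\zeta\sigma_k)'\int_0^ur^{m/2}G'\dd r.
\]
It converges as $\eta\to0$ and is bounded by $C\Xi\|\sigma_k\|_{C^1}M_B^{m/2+\theta}$. Choosing $\kappa$ small, we arrive at \eqref{locent}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fsop}}
We condition on the event in question and shift time so that $\tau=0$. All processes are stopped at the shifted terminal time. Let $B_i$ be the ball about $x_0$ of radius $r+2^{-i}(R-r)$, and let $B_i'$ be the ball whose radius is the mean of those of $B_i$ and $B_{i+1}$. For fixed $t\le1$ put
\[
X_i:=\sup_{s\le t}M_{B_i}(s)+\Big(\int_0^tP_{B_i}\Big)^{1/\theta}.
\]
Let $a\in(0,1]$. On $\{X_i\le a\}$, Lemma~\ref{lem:sup} gives $\int_0^tH_{B_i}^\nu\le Ca^{3+\theta}$. By H\"older's inequality, for $0<p<\nu$,
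\[
\int_0^tH_{B_i}^p\le Ct^{1-\frac p\nu}a^{\frac{(3+\theta)p}\nu},\qquad\int_0^tP_{B_i}^{\frac34}M_{B_i}^{\frac14}H_{B_i}^{\frac\nu4-\theta}\le C(ta^n)^{\frac\theta\nu}a.
\]
On the same event we also have
\[
\Big(\int_{B_i}u^{n/2}\Big)^2\le a^2H_{B_i}^m,\qquad\int_{B_i}u^{n+\theta}\le aH_{B_i}^{n+\theta-1},\qquad\int_{B_i}u^{m+\theta}\le Ca^{m+\theta}.
\]
We use \eqref{weak} and \eqref{flux} with a cut-off function between $B_i'$ and $B_i$, and \eqref{locent} with one between $B_{i+1}$ and $B_i'$. By the preceding bounds there are $K\ge1$ and $\kappa>0$, independent of $i,t,a$, such that with $\mu:=K^{i+1}(ta)^\kappa$ we have on $\{X_i\le a\}$
\begin{align*}
\sup_{s\le t}M_{B_i'}(s)&\le\mu a+\sup_{s\le t}|N_s'|,&\langle N'\rangle_t&\le(\mu a)^2,\\
\int_0^tP_{B_{i+1}}&\le CM_{B_i'}(t)^\theta+(\mu a)^\theta+|N_t|,&\langle N\rangle_t&\le(\mu a)^{2\theta}.
\end{align*}
Here $N'$ and $N$ are continuous local martingales. Consequently,
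\[
X_{i+1}\le C\big(\mu a+\sup_{s\le t}|N_s'|+|N_t|^{1/\theta}\big)\quad\text{on }\{X_i\le a\}.
\]
Take $a=a_i:=(2K)^{-i/\kappa}$, so that $\mu=\mu_i=Kt^\kappa2^{-i}$ and $a_{i+1}/a_i$ is constant. We use the inequality $\PP(\sup_{s\le t}|N_s|\ge x,\ \langle N\rangle_t\le y)\le y/x^2$. For all sufficiently small $t$ and all $i$, it gives
\[
\PP(X_i\le a_i,\ X_{i+1}>a_{i+1})\le C\mu_i^{2\theta}.
\]
If $X_i\le a_i$ for all $i$, then $u=0$ on $B_r(x_0)\times[0,t]$. Therefore
\[
\PP\big(u\not\equiv0\text{ on }B_r(x_0)\times[0,t]\big)\le\PP(X_0>1)+Ct^{2\kappa\theta}.
\]
As $t\to0$, we have $X_0\to0$ almost surely, so the right-hand side tends to zero.\qed

\section{Infinite dissipation for $S<S_*$}\label{sec:non}

\begin{theorem}\label{thm:non}
Assume that not all $\lambda_k$ vanish and that $0\le S<S_*$. Let $u$ be any weak martingale solution to \eqref{stfe}.
\begin{enumerate}
\item Almost surely, $\supp u(t)\subset\supp u(0)$ for every $t$ with $\int_0^tD_0[u]\dd s<\infty$.
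\item Suppose that $\emptyset\ne\supp u(0)\ne\cO$ with positive probability. If $u$ is entropy-dissipating, then $\int_0^TD_0[u]\dd t=\infty$ with positive probability. In any case, \eqref{GKest} is infinite with positive probability.
\item For the solutions of Theorem~\ref{thm:ex}, the assertions on $D_0[u]$ hold with $\int u^nu_{xxx}^2$ in its place.
\end{enumerate}
\end{theorem}

\subsection{A random barrier}\label{sec:barrier}
We begin with some reductions for (1). The case of zero mass is trivial. By a countable union and a translation, it suffices to fix $a\in(0,L/2]$ and $K_0\ge1$, to condition on the $\cF_0$-measurable event
\[
u(0)=0\text{ on }(-a,a),\qquad\|u(0)\|_\infty<K_0,\qquad M\ge1/K_0,
\]
and to show that $u=0$ on $(-a,a)\times[0,\tau]$, where
\[
\tau:=T\wedge\inf\Big\{t:\|u(t)\|_\infty+\int_0^tD_0[u]>K_0\Big\}.
\]
By left-continuity, $u\le K_0$ on $[0,\tau]$ and $\int_0^\tau D_0[u]\le K_0$. For $x\in\R$ define
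\begin{equation}\label{U}
U(x,t):=\int_x^0u(0)+\int_0^t(J[u]-Au^mu_x)\dd s-\sum_k\int_0^t\sigma_ku^{n/2}\dd\beta_k,
\end{equation}
with time integrals taken in $L^2(\cO)$. By \eqref{weak}, $U_x=-u$. Hence $U$ is continuous in $(x,t)$ and nonincreasing in $x$, and $U(x+L,t)=U(x,t)-M$.

Put $p:=n/m$ and $\varrho:=2(1-m)/(2-m)$. The hypothesis $S<S_*$ is equivalent to $\varrho<1-pS/\Cs$. We may thus fix $d$ with
\begin{equation}\label{d}
\varrho<d<1-pS/\Cs.
\end{equation}
For $\delta,\bar R>0$, let $\pi$ be the probability density on $(0,\bar R)$ proportional to $r^2(r+\delta)^{d-3}(\bar R-r)^2$, and let $b:=\Cs\pi'/\pi$. Given an adapted, piecewise constant process $y_t$, consider
\begin{equation}\label{R}
\dd R=\frac n2\dd B+b(R)\dd t,\qquad\dd B=\sum_k\sigma_k(y_t)\dd\beta_k.
\end{equation}
Here $R_0$ is an independent variable with density $\pi$, adjoined to $\cF_0$. By L\'evy's theorem, $B$ is a Brownian motion with variance $\Sigma_0t$, whatever $y$ is. So $R$ is a diffusion with generator $\Cs\pi^{-1}\partial_r(\pi\partial_r)$. Since $\int\mathrm dr/\pi$ diverges at both ends, $R$ stays in $(0,\bar R)$, and $R_t$ has density $\pi$ for all $t$. By \eqref{d},
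\begin{equation}\label{slack}
s(r):=-\frac2m\big(rb(r)+pS\big)\ge s_0-\frac{C\delta}{r+\delta},\qquad s_0:=\frac2m\big(\Cs(1-d)-pS\big)>0.
\end{equation}

With $z:=y-x$ and $\e\in(0,1)$, we define the barrier $\varphi$ and the relative excess $e$ by
\[
\ub:=\Big(\frac{z_+}R\Big)^{2/m},\qquad\varphi:=\frac{z\ub}p,\qquad\psi:=\varphi+\e,\qquad e:=\frac{U-\varphi}\psi,\qquad I:=\frac13\int_\R e_+^3\dd x.
\]
The set $\{e>0\}$ is bounded, since $\varphi$ grows superlinearly as $x\to-\infty$ and $U<0$ for large $x$. We record the identities
\begin{equation}\label{ident}
\varphi_x=-\ub,\qquad\ub^{n/2}=\frac{p\varphi}R,\qquad-\ub^m\ub_x=\frac{2p}m\frac\varphi{R^2}.
\end{equation}

\begin{lemma}\label{lem:barrier}
There are $e_0\in(0,1]$ and $C$, depending only on $n,S,d$ and the noise, with the following property. While $y$ is constant and $\sup_xe\le e_0$,
\begin{equation}\label{dI}
\dd I\le C\int_{\{e>0\}}\Big(u^nu_{xxx}^2+z^2\ub^m+\frac\delta{R+\delta}\frac{\one_{\{z>0\}}}{R^2}\Big)\dd x\dd t+\dd N
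\end{equation}
with a continuous local martingale $N$.
\end{lemma}

\begin{proof}
By \eqref{R} and \eqref{ident},
\[
\dd\varphi=\Big(\frac{2pA}m+s(R)\Big)\frac\varphi{R^2}\dd t-\ub^{n/2}\dd B=\Big(-A\ub^m\ub_x+s(R)\frac\varphi{R^2}\Big)\dd t-\ub^{n/2}\dd B.
\]
Put
\[
H:=\frac{A(u^{n-1}-\ub^{n-1})}{n-1},\qquad\Delta:=u^{\frac n2}-\ub^{\frac n2},\qquad a_k:=(1+e)\sigma_k(y)\ub^{\frac n2}-\sigma_k(x)u^{\frac n2}.
\]
The product rule for $e\psi=U-\varphi$ gives, for almost every $x$,
\[
\psi\dd e=\Big[J-H_x-\Big((1+e)s+\frac{2pA}me\Big)\frac\varphi{R^2}+\frac{\ub^{n/2}}\psi\sum_ka_k\sigma_k(y)\Big]\dd t+\sum_ka_k\dd\beta_k.
\]
With $\varkappa:=\frac12\sum_k(\sigma_k(x)-\sigma_k(y))^2\le\frac12\Sigma_1z^2$, we have
\begin{align*}
\sum_ka_k^2&=\Sigma_0(e\ub^{n/2}-\Delta)^2+2\varkappa(1+e)(u\ub)^{n/2},\\
\sum_ka_k\sigma_k(y)&=\Sigma_0(e\ub^{n/2}-\Delta)+\varkappa u^{n/2}.
\end{align*}
We apply It\^o's formula to $e_+^3/3$ and integrate in $x$. In the term containing $H_x$ we integrate by parts, using $\psi_x=-\ub$ and $\psi e_x=(1+e)\ub-u$. The drift of $I$ is then the integral over $\{e>0\}$ of
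\begin{equation}\label{density}
\begin{split}
&\frac{e^2J}\psi-e^2\Big((1+e)s+\frac{2pA}me\Big)\frac\varphi{\psi R^2}+\varkappa(2e+3e^2)\frac{(u\ub)^{n/2}}{\psi^2}\\
&\qquad+\frac1{\psi^2}\Big(-2e\cT+3e^2\big(H\ub-\Sigma_0\Delta\ub^{n/2}\big)+2\Sigma_0e^3\ub^n\Big),
\end{split}
\end{equation}
where
\[
\cT:=H(u-\ub)-\frac{\Sigma_0}2\Delta^2=A(u-\ub)\int_{\ub}^ur^m\dd r-\Cs\Big(\int_{\ub}^ur^{m/2}\dd r\Big)^2.
\]
Since $A\ge\Cs>0$ and $m>0$, the strict Cauchy--Schwarz inequality shows that $\cT>0$ whenever $u\ne\ub$.

Let $s_1:=s_0/p^2$ and $0<e\le e_0\le1$. By \eqref{slack}, \eqref{ident}, and $\varphi\le\psi$, the second term of \eqref{density} is at most
\[
-s_1\frac{e^2\ub^n}{\psi^2}+\frac{C\delta}{R+\delta}\frac{\one_{\{z>0\}}}{R^2}.
\]
By Young's inequality, the sum of the first and third term is at most
\[
\frac{s_1}4\frac{e^2u^n}{\psi^2}+Cu^nu_{xxx}^2+C\frac{\varkappa^2\ub^n}{\psi^2},\qquad\text{and}\qquad\frac{\varkappa^2\ub^n}{\psi^2}\le C\frac{z_+^4}{R^2}=Cz^2\ub^m.
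\]
Assume $2\Sigma_0e_0\le s_1/4$. The terms which do not appear in \eqref{dI} then add up to at most $e^2\psi^{-2}$ times
\begin{equation}\label{homog}
-\frac2{e_0}\cT+\Big[3\big(H\ub-\Sigma_0\Delta\ub^{n/2}\big)+\frac{s_1}4u^n-\frac{3s_1}4\ub^n\Big].
\end{equation}
Both $\cT$ and the square bracket are continuous and homogeneous of degree $n$ in $(u,\ub)\in[0,\infty)^2$. On the segment $u+\ub=1$, the bracket is negative in a neighborhood of $u=\ub$. Outside this neighborhood, $\cT$ has a positive lower bound. Hence \eqref{homog} is nonpositive if $e_0$ is small.
\end{proof}

The next lemma shows that the condition $\sup_xe\le e_0$ can be maintained by moving $y$, at no cost for a suitable combination of $y$ and $I$.

\begin{lemma}\label{lem:shift}
There is $K=K(e_0)$ such that $\partial_y(y+KI)\le0$ whenever $\sup_xe\ge e_0/2$.
\end{lemma}

\begin{proof}
Since $1+e=(U+\e)/\psi$, we have
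\[
-\partial_yI=\int_\R e_+^2(1+e)\frac\ub\psi\dd x\ge\int_\R e_+^2\,|(\log\psi)_x|\dd x.
\]
Let $e(x_1)\ge e_0/2$ and $\mu:=(1+e_0/2)/(1+e_0/4)$. As $x$ decreases from $x_1$, $\psi$ increases continuously to infinity, while $U(x)\ge U(x_1)$. Thus $e\ge e_0/4$ as long as $\psi(x)\le\mu\psi(x_1)$. This gives $-\partial_yI\ge(e_0/4)^2\log\mu=:1/K$.
\end{proof}

\subsection{Finite dissipation prevents spreading}

\begin{proof}[Proof of Theorem~\ref{thm:non} (1)]
Fix $h\in(0,a/4)$ and let $\tau_\e:=\tau\wedge\inf\{t:|U(0,t)|\ge2\e\}$. We shall prove that
\begin{equation}\label{goal}
\lim_{\e\to0}\PP\Big(\sup_{t\le\tau_\e}U(-a+2h,t)>\e\Big)=0.
\end{equation}
The same argument applied to $-U(-x,t)$ gives the corresponding lower bound at $a-2h$. By monotonicity, we then have $|U|\le\e$ on $[-a+2h,a-2h]\times[0,\tau_\e]$ with probability tending to one. On this event, $\tau_\e=\tau$. Hence $U$ and $u$ vanish almost surely on $[-a+2h,a-2h]\times[0,\tau]$, and letting $h\to0$ completes the proof.

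\emph{Step 1: choice of $y$.} Let $0<\ell\le\min\{h,1/(2K_0^2)\}$, and define $\bar R$ by $(\ell/\bar R)^{2/m}=2pK_0$. Then
\begin{equation}\label{steep}
\varphi\ge2K_0z\quad\text{for }z\ge\ell.
\end{equation}
Let $\e\le\min\{K_0\ell,a^2/4\}$ and $y_0:=-a+h$. Initially $U\le K_0(z-h)_+\le\varphi$, so $I_0=0$. We construct $y$ and $R$ recursively. We keep $y$ constant until $\sup_xe$ reaches $e_0$, and then raise $y$ to the least value for which $\sup_xe=e_0/2$. This value exists, because $\sup_xe_+$ is continuous in $y$ and vanishes for large $y$. We freeze $y$ after the time
\[
\rho:=\tau_\e\wedge\inf\{t:y_t>y_0+h\}.
\]
Along each path, $R$ is bounded away from zero, so $\partial_y\log\psi=\ub/\psi$ is bounded. The jumps of $y$ are therefore bounded from below, and only finitely many occur.

On $[0,\rho]$ we have $e\le e_0\le1$, and in particular $U(y_t,t)\le\e$. Hence the event in \eqref{goal} is contained in $\{y_\rho>y_0+h\}$. By Lemma~\ref{lem:shift}, the nonnegative process $y-y_0+KI$ does not increase at the jumps. By Lemma~\ref{lem:barrier}, localization, and Fatou's lemma, the probability in \eqref{goal} is thus at most
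\begin{equation}\label{three}
\frac Ch\,\E\int_0^\rho\!\!\int_{\{e>0\}}\Big(u^nu_{xxx}^2+z^2\ub^m+\frac\delta{R+\delta}\frac{\one_{\{z>0\}}}{R^2}\Big)=:\frac Ch(T_1+T_2+T_3).
\end{equation}
From now on, constants may depend on $K_0$ and $L$.

\emph{Step 2: the terms $T_1$ and $T_2$.} From $U\le\e+K_0z_+$ and \eqref{steep} we obtain
\[
\{e>0\}\subset\{z<\ell\}\cap\{0<U\le2K_0\ell\}.
\]
The set $\{0<U\le2K_0\ell\}$ does not depend on $\e$ or $\delta$. It is an interval of length at most $L$, because $2K_0\ell\le M$, and it decreases to the empty set as $\ell\downarrow0$. On $\{e>0\}$ we also have $z_+\ub=p\varphi\le C\ell$, whence $z^2\ub^m\le C\ell^2$. By dominated convergence,
\begin{equation}\label{T12}
T_1+T_2\le\E\int_0^\tau\!\!\int_{\{0<U\le2K_0\ell\}}u^nu_{xxx}^2+CT\ell^3\longrightarrow0\quad\text{as }\ell\to0.
\end{equation}

\emph{Step 3: the term $T_3$.} For $t<\rho$, let $z_*\in[0,\ell]$ be the supremum of $z_+$ over $\{e>0\}$, with $z_*=0$ if this set is empty. We claim that
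\begin{equation}\label{zstar}
\frac{z_*}{R^2}\le C\Big(D_0[u]+R^{-\varrho}+\frac{\e^{m/4}}{R^2}\Big).
\end{equation}
We may assume $z_*\ge\sqrt\e$. Since $y\le-a/2$ and $\int_y^0u=U(y)-U(0)\le3\e$, there is a point in $[y,y+\sqrt\e]$ at which $u\le3\sqrt\e$. As $D_0[u]$ controls $\int|(u^{(n+2)/6})_x|^6$, it follows that
\[
u\le C\sqrt\e+C\big(D_0[u]z_*^5\big)^{\frac1{n+2}}\quad\text{on }[y-z_*,y].
\]
At $x=y-z_*$ we have $\varphi\le U\le\e+\int_x^yu$. So $v:=(z_*/R)^{2/m}$ obeys the same bound as $u$, with a larger constant. If $v\le C\sqrt\e$, then $z_*=Rv^{m/2}\le C\e^{m/4}$. Otherwise $v^{m+4}\le CD_0[u]z_*^5$, and there are two cases. If $v\ge z_*$, then
\[
\frac{z_*}{R^2}=\frac{v^m}{z_*}\le\frac{v^{m+4}}{z_*^5}\le CD_0[u].
\]
If $v<z_*$, then $z_*<R^{2/(2-m)}$, that is, $z_*/R^2<R^{-\varrho}$. This proves \eqref{zstar}.

For fixed $\delta$, we have $\int r^{-2}\pi\dd r<\infty$. By stationarity of $R$ we get, for every $K_1>0$,
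\[
\limsup_{\e\to0}T_3\le C\,\E\int_0^\tau D_0[u]\one_{\{D_0[u]>K_1\}}\dd t+CT\int_0^{\bar R}\frac\delta{r+\delta}(K_1+r^{-\varrho})\pi(r)\dd r.
\]
As $\delta\downarrow0$, the unnormalized density increases to $r^{d-1}(\bar R-r)^2$. Since $d>\varrho$, the last integral tends to zero by dominated convergence. Letting $K_1\to\infty$, we find $\lim_{\delta\to0}\limsup_{\e\to0}T_3=0$. The probability in \eqref{goal} depends on neither $\delta$ nor $\ell$, so \eqref{goal} follows from \eqref{three} and \eqref{T12}.
\end{proof}

\subsection{The noise enforces spreading}

\begin{proposition}\label{prop:spread}
Let $S\ge0$, assume that not all $\lambda_k$ vanish, and let $u$ be entropy-dissipating. Let $E\in\cF_0$ be an event of positive probability on which $M>0$. For every nonempty open interval $B$,
\[
\PP\big(E\cap\{u\not\equiv0\text{ on }B\times[0,T]\}\big)>0.
\]
\end{proposition}

\begin{proof}
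Suppose not. After conditioning, we may assume that almost surely $1/K\le M\le K$ and $u=0$ on $B\times[0,T]$. We cut $\cO$ at a point of $B$ and regard $u$ as a compactly supported function on an interval of length $L$. Then \eqref{weak} holds also for nonperiodic test functions.

Choose $k\ge0$ with $\lambda_k>0$, and let $\mu,V\ge1$. By (A2),
\[
f(x,t):=\cos\big(2\pi k(x-Vt)/L\big)=\sum_{|l|=k}c_l(t)\sigma_l(x)
\]
with deterministic coefficients bounded independently of $V$. Set $c_l=0$ for $|l|\ne k$. By Girsanov's theorem, there is an equivalent measure $\mathbb Q$ under which the processes $\beta_l+\mu\int_0^\cdot c_l$ are independent Brownian motions. Let $\theta=\theta_0$. In \eqref{locent} with $\xi=1$, the integrands of $N$ are bounded in $\ell^2$, and $\int u^{n+\theta}\le\kappa P_\theta[u]+C_\kappa$ by Lemma~\ref{lem:sup}. Hence
\begin{equation}\label{girs}
\E^{\mathbb Q}\int_0^TP_\theta[u]\dd t\le C\mu.
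\end{equation}

Let $\psi\ge0$ be smooth and $L$-periodic, with mean value one and support in $\{\cos(2\pi kx/L)\ge\frac12\}$. Let $\Phi'=\psi$, so that $\Phi(x)-x$ is bounded. Testing with $\Phi(x-Vt)$ gives
\[
-\frac{VT}K+C\ge\int_0^T\!\!\int\psi(x-Vt)\big(J[u]-Au^mu_x+\mu fu^{n/2}-Vu\big)+N_T.
\]
Here $N$ is a $\mathbb Q$-martingale, by \eqref{girs} and Lemma~\ref{lem:sup}. By \eqref{flux} and Lemma~\ref{lem:sup},
\[
\Big|\int\psi(x-Vt)(J[u]-Au^mu_x)\Big|\le C(1+P_\theta[u])^{1-\theta/\nu}.
\]
Where $\psi(x-Vt)>0$ we have $f\ge\frac12$, and so $\mu fu^{n/2}-Vu\ge-V(2V/\mu)^{2/m}$. Taking expectations under $\mathbb Q$, we obtain
\[
\frac{VT}K\le C\mu^{1-\theta/\nu}+CV(V/\mu)^{2/m}.
\]
For $V=\mu^{1-\theta/(2\nu)}$ and $\mu\to\infty$, this is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:non} (2) and (3)}
Under the hypothesis of (2), there is a deterministic open interval $B$ such that the event $E=\{M>0,\ u(0)=0\text{ on }B\}$ has positive probability. If $u$ is entropy-dissipating, Proposition~\ref{prop:spread} shows that with positive probability $E$ occurs and the support meets $B$ by time $T$. By (1), $\int_0^TD_0[u]=\infty$ almost surely on this event. If \eqref{GKest} were almost surely finite, then $u$ would be entropy-dissipating, and $\int_0^TD_0[u]$ would be almost surely finite by Lemma~\ref{lem:bernis}~(b). This contradiction proves (2).

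Now let $u$ be a solution from Theorem~\ref{thm:ex}. For small $\theta>0$ and almost all $(\omega,t)$, both parts of Lemma~\ref{lem:bernis} apply with $w=u^\theta$. They give
\[
\int u^{n-4+\theta}u_x^6\le C(n)\|u\|_\infty^\theta\int u^nu_{xxx}^2.
\]
Letting $\theta\to0$ along a sequence, we find $D_0[u]\le C\int u^nu_{xxx}^2$, which proves (3).\qed

\appendix

\section{Auxiliary results}

The first result is the case $d=1$, $(p,\kappa,s,q)=(2,0,1,2)$ of \cite[Theorem~1.6 and Proposition~1.8]{AS}. It applies because the coefficients of \eqref{stfe} are smooth on $(0,\infty)$ and $\sum_k\|\sigma_k\|_{C^2}^2<\infty$.

\begin{proposition}\label{prop:AS}
Let $v_0$ be an $\cF_0$-measurable $H^1(\cO)$-valued random variable with $\min v_0>0$ almost surely. There are a stopping time $\tau>0$ and a strictly positive solution $v\in C([0,\tau);H^1)\cap L^2_{loc}([0,\tau);H^3)$ to \eqref{stfe} on the given stochastic basis with $v(0)=v_0$. Almost surely on $\{\tau<\infty\}$, either $\sup_{t<\tau}\|v(t)\|_{H^1}=\infty$ or $\inf_{\cO\times[0,\tau)}v=0$.
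\end{proposition}

Next we give a version of Bernis' inequalities \cite{Ber} with a slowly varying weight.

\begin{lemma}\label{lem:bernis}
Let $u\ge0$ be continuous on $\cO$ with $u\in H^3_{loc}(\{u>0\})$, and let $w>0$ be smooth on $(0,\infty)$. Put
\[
I_1=\int w(u)u^{n-4}u_x^6,\qquad I_2=\int w(u)u^{n-2}u_x^2u_{xx}^2,\qquad I_3=\int w(u)u^nu_{xxx}^2.
\]
\begin{itemize}
\item[(a)] If $|rw'|\le\frac{3-n}{10}w$ and the three integrals are finite, then $I_1+I_2\le C(n)I_3$. If in addition $u>0$, then $\int w(u)u^{n-1}|u_{xx}|^3\le C(n)I_3$.
\item[(b)] If $w=r^\theta$ with $\theta\in[0,1]$ and $v:=u^{(n+2+\theta)/2}\in H^3(\cO)$, then
\[
I_1+I_2+I_3\le C\int\big(|(v^{1/3})_x|^6+v_{xxx}^2\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The derivatives of $wu^{n-3}u_x^5$ and $wu^{n-2}u_x^3u_{xx}$ have integral zero. If $u$ has zeros, this follows by inserting $\vartheta_\eta(u)$ and using dominated convergence. With $X=\int wu^{n-3}u_x^4u_{xx}\le\sqrt{I_1I_2}$, we obtain
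\[
5X\ge\frac{3-n}2I_1,\qquad3I_2+(n-2)X\le\frac{3-n}{10}\sqrt{I_1I_2}+\sqrt{I_1I_3}.
\]
The first inequality gives $X\ge0$ and $\sqrt{I_1}\le\frac{10}{3-n}\sqrt{I_2}$. The second then gives $2I_2\le\sqrt{I_1I_3}$, and the first claim follows. Integrating the derivative of $wu^{n-1}u_xu_{xx}|u_{xx}|$ yields $\int wu^{n-1}|u_{xx}|^3\le CI_2+2\sqrt{I_2I_3}$.

(b) We integrate the derivative of $(v+\eta)^{-2}v_x^3v_{xx}$, use Young's inequality, and let $\eta\to0$. This gives $\int v^{-2}v_x^2v_{xx}^2\le C\int(v^{-4}v_x^6+v_{xxx}^2)$. On $\{u>0\}$, the vectors
\[
(v^{-2}v_x^3,\ v^{-1}v_xv_{xx},\ v_{xxx})\quad\text{and}\quad u^{\frac{n+\theta}2}(u^{-2}u_x^3,\ u^{-1}u_xu_{xx},\ u_{xxx})
\]
are related by a constant invertible triangular matrix, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:sup}
Let $B$ be an interval and $0\le u\in H^1(B)$. Put $H=\sup_Bu$, $M=\int_Bu$, and $P=\int_Bu^{n-4+\theta_0}u_x^4$. Then $H^\nu\le C\big(M^3P+(M/|B|)^\nu\big)$.
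\end{lemma}

\begin{proof}
Assume $H>4M/|B|$. A subinterval of $\bar B$ of length $4M/H$ which contains a maximum point also contains a point where $u\le H/4$. H\"older's inequality for $(u^{(n+\theta_0)/4})_x$ gives $H^{(n+\theta_0)/4}\le CP^{1/4}(M/H)^{3/4}$.
\end{proof}

\section{It\^o's formula}\label{app:ito}

Between two lifts, the process $u^\e\ge\e$ has paths in $C(H^1)\cap L^2(H^3)$. Its drift lies in $L^2(H^{-1})$ and its noise coefficient in $L^2(\ell^2(H^1))$. The functionals of Section~\ref{sec:ex} are $C^1$ in time and $C^2$ on the open set of positive functions in $H^1$. We apply the Hilbert space It\^o formula to spatial mollifications of $u^\e$. These are bounded below by $\e$ and converge in $C(H^1)\cap L^2(H^3)$, hence also in $L^4(H^2)\cap L^8(W^{1,\infty})$. Consequently the first variations converge in $L^2(H^1)$, and the second variations converge uniformly in time as bilinear forms on $H^1$. All terms therefore pass to the limit in probability.

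In Lemma~\ref{lem:local}, the function $G$ is smooth on $\R$, and the mollifications converge in $C(\cO_T)\cap L^2(H^1)$. The drift lies in $L^2(H^{-1})$ and the noise coefficient in $L^2(\ell^2(L^2))$, so the same argument applies; see also \cite[Theorem~3.1]{Kry}.

In Lemma~\ref{lem:barrier}, the integrands in \eqref{U} are square integrable over $\cO_T$. Hence $U(x,\cdot)$ is a real It\^o process for almost every $x$. After localization, $\{e>0\}$ stays in a bounded interval and $R$ in a compact subset of $(0,\bar R)$. The scalar It\^o formula and the stochastic Fubini theorem then suffice.

\end{document}
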